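\documentclass[11pt, a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath, amssymb}
\usepackage{enumitem}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{thmIntro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\apt}{\mathbb{A}}
\newcommand{\atlas}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Span}{Span}

\title{A short proof of the extension theorem for morphisms of
generalized affine buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Appenzeller, Flamm and Jaeck that
extends a morphism of apartments to an equivariant morphism of affine
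$\Lambda$-buildings. We obtain its criteria for injectivity, surjectivity and
invertibility from one statement that involves no group action. The criteria
thereby lose most of their hypotheses and become necessary and sufficient. In
particular, a morphism of buildings is injective as soon as its morphism of
apartments is. As an application, we complete the proof that extensions of real
closed valued fields induce injective morphisms of symmetric buildings.
\end{abstract}

\maketitle

\section{Introduction}

Affine buildings serve in the study of reductive groups over valued fields
\cite{BT} and of the large-scale geometry of symmetric spaces \cite{KL}. Bennett
\cite{Ben} defined them over an arbitrary ordered abelian group $\Lambda$. Maps
between buildings were studied, among others, by Landvogt \cite{Lan} for
homomorphisms of reductive groups and by Schwer--Struyve \cite{SS} for a change
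of $\Lambda$. Recently, Appenzeller--Flamm--Jaeck \cite{AFJ} proposed a notion of
morphism under which both $\Lambda$ and the root system may change. Their main
result constructs such morphisms from group actions and gives conditions under
which they are injective, surjective or invertible.

In this note we simplify the proof of that result and strengthen its statement.

\subsection{Morphisms of apartments and buildings}
A building is a set $B$ with an atlas $\atlas$ of charts $\apt\to B$, where
$\apt$ is the model apartment. A morphism $m=(\psi,\varphi,\tau)$ consists of
maps $\psi\colon B\to B'$ and $\varphi\colon\atlas\to\atlas'$ and a morphism of
apartments $\tau\colon\apt\to\apt'$ such that
\begin{equation}\tag{M}\label{eq:M}
  \psi\circ z=\varphi(z)\circ\tau\qquad\text{for all }z\in\atlas.
\end{equation}
It is called injective (resp.\ surjective) when all three components are. Our
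starting point is that \eqref{eq:M} makes these three requirements dependent.

\begin{thmIntro}[Theorem~\ref{thm:criteria}]\label{intro:criteria}
A morphism of buildings $(\psi,\varphi,\tau)$ is
\begin{enumerate}[label=(\alph*)]
\item injective if and only if $\tau$ is injective;
\item surjective if and only if $\tau$ and $\varphi$ are surjective;
\item an isomorphism if and only if $\tau$ is an isomorphism and $\varphi$ is
surjective.
\end{enumerate}
\end{thmIntro}

\subsection{The extension theorem}
With Theorem~\ref{intro:criteria} in hand, the following takes a few lines. The
terminology is recalled in Section~\ref{sec:G}.

\begin{thmIntro}[Theorem~\ref{thm:main}]\label{intro:main}
Consider a $G$-building $(B,\atlas)$, a $G'$-building $(B',\atlas')$, a
homomorphism $\rho\colon G\to G'$, a morphism of apartments
$\tau\colon\apt\to\apt'$, and charts $f\in\atlas$, $f'\in\atlas'$. Suppose that
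$G$ is transitive on $B$ and on $\atlas$, and that
\begin{enumerate}[label=(\arabic*)]
\item $\rho(\Stab_G(f(0)))\subseteq\Stab_{G'}(f'(0))$;
\item $\rho(\Stab_G(f))\subseteq\Stab_{G'}(f')$;
\item each $x\in\apt$ admits $g\in G$ with $g.f(0)=f(x)$ and
$\rho(g).f'(0)=f'(\tau(x))$.
\end{enumerate}
Then there is a unique $\rho$-equivariant morphism $m=(\psi,\varphi,\tau)$ with
$\varphi(f)=f'$, and it is
\begin{enumerate}[label=(\alph*)]
\item injective if and only if $\tau$ is injective;
\item surjective if and only if $\tau$ is surjective and $\rho(G)$ is transitive
on $\atlas'$;
\item an isomorphism if and only if $\tau$ is an isomorphism and $\rho(G)$ is
transitive on $\atlas'$.
\end{enumerate}
\end{thmIntro}

This contains the main theorem of Appenzeller--Flamm--Jaeck
\cite[Theorem~3]{AFJ}. The hypotheses for existence are theirs. In (a), (b) and
(c) they make the same assumptions on $\tau$, together with those in the middle
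column below.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|p{0.55\linewidth}|p{0.27\linewidth}}
 & assumed in \cite[Theorem~3]{AFJ} & assumed here\\ \hline
(a) & $\rho$ injective; equality in (2) & nothing\\
(b) & $\rho$ surjective; $G'$ transitive on $B'$ and $\atlas'$
    & $\rho(G)$ transitive on $\atlas'$\\
(c) & $\rho$ bijective; $G'$ transitive on $B'$ and $\atlas'$; equality in (1)
      and (2) & $\rho(G)$ transitive on $\atlas'$
\end{tabular}
\end{center}
In each row the middle entry implies the right one. We obtain the same
improvement for the version of the theorem in which $G$ need not be transitive
on $B$ \cite[Theorem~4.14]{AFJ}; see Theorem~\ref{thm:second}.

\subsection{Relation to earlier work}
The only earlier proof we know is the one in \cite[\S4.3--4.4]{AFJ}, and we keep
two of its ideas: $\psi$ and $\varphi$ are defined as orbit maps, and the
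injectivity of $\psi$ is tested in an apartment through two given points. The
identity \eqref{eq:M} already appears in \cite[\S3]{SS}, where it defines the
charts of a quotient building.

The simplification lies in (a)--(c), which take up most of the original proof.
There, injectivity and surjectivity of $\psi$ and of $\varphi$ are four separate
computations with group elements. The inverse morphism comes from a second
application of the existence statement, to $\rho^{-1}$ and $\tau^{-1}$. All five
steps are then repeated for the non-transitive version.

We use instead that charts are maps, so that an injective $\psi$ can be cancelled
from \eqref{eq:M}. This makes $\varphi$ injective with no comparison of
stabilizers. Part (c) then follows from (a) and (b), with no second construction.
As the argument does not mention a group, it is needed only once for both
versions. Our proofs use nothing from \cite{AFJ} except definitions.

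\subsection{Structure of the paper}
Section~\ref{sec:buildings} fixes notation. Theorem~\ref{intro:criteria} is
proved in Section~\ref{sec:morphisms}, and Theorem~\ref{intro:main} and its
non-transitive version in Section~\ref{sec:G}. Section~\ref{sec:applications}
treats two applications in which the original injectivity criterion is not
available.

\section{Generalized affine buildings}\label{sec:buildings}

Fix a crystallographic root system $\Phi$ with Weyl group $W_s$, and a non-trivial
ordered abelian group $\Lambda$ that is a $\qq$-vector space. The \emph{model
apartment} is $\apt=\Span_\qq(\Phi)\otimes_\qq\Lambda$. A $W_s$-invariant group
$T$ of translations of $\apt$ determines the \emph{affine Weyl group}
$W_a=T\rtimes W_s$.

A \emph{generalized affine building}, or \emph{building}, is a set $B$ with a set
$\atlas$ of injective maps $\apt\to B$ subject to six axioms; see \cite{Ben} or
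\cite[\S2.1]{AFJ}. The elements of $\atlas$ are the \emph{charts}, and their
images are the \emph{apartments}. We need only the following parts of the axioms.
\begin{enumerate}[label=(A\arabic*)]
\item The set $\atlas$ is stable under precomposition with $W_a$.
\item For $z_1,z_2\in\atlas$ there is $w\in W_a$ such that $z_1=z_2\circ w$ on
$z_1^{-1}(z_2(\apt))$.
\item Any two points of $B$ lie in a common apartment.
\end{enumerate}
Of these, Theorems~\ref{intro:criteria} and~\ref{intro:main} use only (A3).

Injectivity of charts is part of the usual definition \cite[\S2.1]{SS}. In
\cite{AFJ} it is used without being listed. It is implicit there, since the
distance in the sixth axiom is defined by $d(z(x),z(y))=\lVert x-y\rVert$.

\section{Morphisms of generalized affine buildings}\label{sec:morphisms}

Primed symbols refer to a second building $(B',\atlas')$.

\subsection{Definitions}

\begin{defn}[{\cite[\S3]{AFJ}}]
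A \emph{morphism of apartments} $\tau=(L,\gamma,\sigma)$ consists of a linear map
$L\colon\Span_\qq(\Phi)\to\Span_\qq(\Phi')$, an order-preserving homomorphism
$\gamma\colon\Lambda\to\Lambda'$ and a homomorphism $\sigma\colon W_a\to W_a'$.
The map $L\otimes\gamma\colon\apt\to\apt'$, also written $\tau$, is required to
satisfy $\tau\circ w=\sigma(w)\circ\tau$ for all $w\in W_a$. The morphism is
\emph{injective} (resp.\ \emph{surjective}) if both $L$ and $\gamma$ are.

A \emph{morphism of buildings} is a triple $(\psi,\varphi,\tau)$ satisfying
\eqref{eq:M}. It is \emph{injective} (resp.\ \emph{surjective}) if its three
components are. Morphisms of either kind are composed componentwise, and an
\emph{isomorphism} is a morphism with a two-sided inverse morphism.
\end{defn}

Since the tensor product is over a field, an injective (resp.\ surjective)
morphism of apartments is injective (resp.\ surjective) as a map $\apt\to\apt'$.

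\subsection{Injectivity, surjectivity and invertibility}

\begin{thm}[Theorem~\ref{intro:criteria}]\label{thm:criteria}
A morphism of buildings $(\psi,\varphi,\tau)$ is
\begin{enumerate}[label=(\alph*)]
\item injective if and only if $\tau$ is injective;
\item surjective if and only if $\tau$ and $\varphi$ are surjective;
\item an isomorphism if and only if $\tau$ is an isomorphism and $\varphi$ is
surjective.
\end{enumerate}
\end{thm}

\begin{proof}
The conditions are necessary by definition. We show that they suffice.

(a) For each chart $z$ the map $\psi\circ z=\varphi(z)\circ\tau$ is injective. So
$\psi$ is injective on every apartment, and hence on $B$ by (A3). If
$\varphi(z_1)=\varphi(z_2)$, then $\psi\circ z_1=\psi\circ z_2$ by \eqref{eq:M},
and cancelling $\psi$ gives $z_1=z_2$.

(b) Every apartment of $B'$ has the form
$\varphi(z)(\apt')=\varphi(z)(\tau(\apt))=\psi(z(\apt))$, and the apartments
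cover $B'$ by (A3).

(c) By (a) and (b), $\psi$ and $\varphi$ are bijective. With $z'=\varphi(z)$, we
can thus rewrite \eqref{eq:M} as
$\psi^{-1}\circ z'=\varphi^{-1}(z')\circ\tau^{-1}$ for all $z'\in\atlas'$. This
says that $(\psi^{-1},\varphi^{-1},\tau^{-1})$ is a morphism.
\end{proof}

\section{\texorpdfstring{$G$}{G}-buildings and their morphisms}\label{sec:G}

A \emph{$G$-building} is a building with actions of a group $G$ on $B$ and on
$\atlas$ such that $(g.z)(x)=g.(z(x))$. Throughout this section $(B,\atlas)$ is a
$G$-building, $(B',\atlas')$ is a $G'$-building, $\rho\colon G\to G'$ is a
homomorphism, $\tau=(L,\gamma,\sigma)\colon\apt\to\apt'$ is a morphism of
apartments, and $f\in\atlas$, $f'\in\atlas'$ are charts.

A map $u$ from a $G$-set to a $G'$-set is \emph{$\rho$-equivariant} if
$u(g.s)=\rho(g).u(s)$ for all $g$ and $s$. A morphism $(\psi,\varphi,\tau)$ is
$\rho$-equivariant if $\psi$ and $\varphi$ are. We use the standard fact about
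\emph{orbit maps}: if $\rho(\Stab_G(s))\subseteq\Stab_{G'}(s')$, then
$g.s\mapsto\rho(g).s'$ is the unique $\rho$-equivariant map on $G.s$ sending $s$
to $s'$. It is well defined because $g.s=h.s$ implies $\rho(h^{-1}g).s'=s'$.

\subsection{The transitive case}

\begin{thm}[Theorem~\ref{intro:main}]\label{thm:main}
Suppose that $G$ is transitive on $B$ and on $\atlas$, and that
\begin{enumerate}[label=(\arabic*)]
\item $\rho(\Stab_G(f(0)))\subseteq\Stab_{G'}(f'(0))$;
\item $\rho(\Stab_G(f))\subseteq\Stab_{G'}(f')$;
\item each $x\in\apt$ admits $g\in G$ with $g.f(0)=f(x)$ and
$\rho(g).f'(0)=f'(\tau(x))$.
\end{enumerate}
Then there is a unique $\rho$-equivariant morphism $m=(\psi,\varphi,\tau)$ with
$\varphi(f)=f'$, and it is
\begin{enumerate}[label=(\alph*)]
\item injective if and only if $\tau$ is injective;
\item surjective if and only if $\tau$ is surjective and $\rho(G)$ is transitive
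on $\atlas'$;
\item an isomorphism if and only if $\tau$ is an isomorphism and $\rho(G)$ is
transitive on $\atlas'$.
\end{enumerate}
\end{thm}

\begin{proof}
Conditions (1) and (2) give the orbit maps $\psi(g.f(0))=\rho(g).f'(0)$ on $B$
and $\varphi(g.f)=\rho(g).f'$ on $\atlas$. Condition (3) then says that
$\psi\circ f=f'\circ\tau$.

Acting by $g\in G$ on this identity gives
$\psi\circ(g.f)=(\rho(g).f')\circ\tau$, which is \eqref{eq:M} for the arbitrary
chart $g.f$. The same formula shows that $\psi$ is determined by $f'$, $\rho$ and
$\tau$, as is $\varphi$. Finally $\varphi(\atlas)=\rho(G).f'$, so (a)--(c) are
Theorem~\ref{thm:criteria}.
\end{proof}

\begin{remark}
Under the transitivity assumption, conditions (1)--(3) are also necessary. A
$\rho$-equivariant morphism $(\psi,\varphi,\tau)$ with $\varphi(f)=f'$ has
$\psi(f(0))=f'(0)$, so (1) and (2) hold. Applying $\psi$ to any equation
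$g.f(0)=f(x)$ gives (3).
\end{remark}

\begin{remark}
If $\tau$ is surjective, as in (b) and (c), then (2) can be omitted. Indeed, the
formula $\psi\circ(g.f)=(\rho(g).f')\circ\tau$ uses only (1) and (3). For
$g\in\Stab_G(f)$ it gives $(\rho(g).f')\circ\tau=f'\circ\tau$, and $\tau$ can be
cancelled.
\end{remark}

\subsection{The non-transitive case}
When $G$ has several orbits on $B$, we define $\psi$ on one orbit at a time. For
$w\in W_a$ write $A_{f,w}=\{g\in G: g.f=f\circ w\}$, and similarly for $f'$. The
hypotheses below are those of the existence part of \cite[Theorem~4.14]{AFJ}.

\begin{thm}\label{thm:second}
Suppose that $G$ is transitive on $\atlas$, and that
\begin{enumerate}[label=(\roman*)]
\item $\rho(\Stab_G(f(x)))\subseteq\Stab_{G'}(f'(\tau(x)))$ for all $x\in\apt$;
\item $\rho(A_{f,w})\subseteq A_{f',\sigma(w)}$ for all $w\in W_a$.
\end{enumerate}
Then all conclusions of Theorem~\ref{thm:main} hold.
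\end{thm}

\begin{proof}
Condition (ii) for $w=\Id$ gives the orbit map $\varphi(g.f)=\rho(g).f'$. By (A3)
and transitivity on $\atlas$, every $G$-orbit in $B$ meets $f(\apt)$. Choose one
point $f(s)$ in each orbit and use (i) to define
$\psi(g.f(s))=\rho(g).f'(\tau(s))$.

Let $x\in\apt$, and write $f(x)=h.f(s)$ with $f(s)$ a chosen point. By (A2) for
the charts $h.f$ and $f$, we have $x=w(s)$ for some $w\in W_a$. By (A1) and
transitivity on $\atlas$ there is $g\in A_{f,w}$, and (ii) gives
\[
  \psi(f(x))=\psi(g.f(s))=\rho(g).f'(\tau(s))
  =f'\bigl(\sigma(w)(\tau(s))\bigr)=f'(\tau(x)).
\]
Thus $\psi\circ f=f'\circ\tau$. The second paragraph of the proof of
Theorem~\ref{thm:main} uses transitivity only on $\atlas$, so it applies
unchanged.
\end{proof}

\section{Functoriality for symmetric buildings}\label{sec:applications}

In \cite[\S6]{AFJ}, morphisms are constructed between the symmetric buildings
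associated with suitable semisimple groups $\mathbf{G}$ over real closed valued
fields. We take those constructions as given and address only their injectivity.
Nothing above depends on this section.

\begin{example}[Field extensions]
Let $\eta\colon\ff\to\ff'$ be a morphism of real closed valued fields with
valuation rings $\OO$ and $\OO'$, inducing $\gamma\colon\Lambda\to\Lambda'$ on
value groups. The morphism of \cite[Theorem~4]{AFJ} has
$\tau=(\Id,\gamma,\sigma)$. By Theorem~\ref{thm:criteria}(a), it is injective if
and only if $\gamma$ is.

This proves \cite[Theorem~4(a)]{AFJ}. The argument given there seeks equality in
(2), and for that purpose passes from $\eta^{-1}(\OO')=\OO$ to $\eta(\OO)=\OO'$.
The latter holds only when $\eta$ is surjective, since $\ff'$ is the fraction
field of $\OO'$.

Equality in (2) can indeed fail. For $\mathbf{G}=\operatorname{SL}_2$ the
stabilizer of the standard chart is
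$\{\operatorname{Diag}(u,u^{-1}):u\in\OO^\times\}$
\cite[Proposition~4.9]{AFJ}, so equality means $\eta(\OO^\times)=(\OO')^\times$.
For each $a\in\OO'$, one of $a$ and $1+a$ is a unit. Hence $(\OO')^\times$
generates the field $\ff'$, and equality fails for every proper extension.
\end{example}

\begin{example}[Subgroups]
For an inclusion $\mathbf{G}<\mathbf{G}'$, the morphism of
\cite[Theorem~5]{AFJ} has $\tau=(L,\Id,\sigma)$ with $L$ an inclusion. The
original criterion does not apply here either, and in \cite{AFJ} injectivity is
checked by a separate computation with stabilizers and centralizers of tori. It
is now immediate from Theorem~\ref{thm:criteria}(a).
\end{example}

\end{document}
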